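\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Hc}{{\cal H}}
\newcommand{\Te}{T_{\rm e}}
\newcommand{\Tf}{T_{\rm f}}
\newcommand{\Tl}{T_{\rm l}}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A unique effective temperature beyond solvable glasses:
a sharp criterion and the size of memory effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditions for an aging glass to have a unique effective temperature have been worked out in harmonic models with parallel Monte Carlo dynamics. We treat the same dynamics for interacting, anharmonic and nonconvex Hamiltonians, assuming bounded curvature and a uniform logarithmic Sobolev inequality. We prove that the entropic, Gibbs-like, transition rate, fictive and local fluctuation-dissipation temperatures agree up to an error of order $|\Te-T|/\Gamma$, where $e^{-\Gamma}$ sets the acceptance rate, and that this order is optimal. At and above the Kauzmann temperature no condition on the Vogel-Fulcher exponent is needed. Below it, a unique temperature emerges from all nearly Gibbsian preparations if and only if the energy satisfies $\int^\infty[e(t)-e(\infty)]\,dt/t=\infty$. For a temperature independent Hamiltonian, a Kovacs experiment is described by one effective temperature to the same order of accuracy as plain aging. The height of the hump is computed exactly to leading order in $1/\Gamma$.
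\end{abstract}

\maketitle

An aging glass can be assigned an effective temperature through its entropy, its transition rates, the value of an observable, or the ratio of fluctuations to response. A thermodynamics with one extra temperature makes sense only if these prescriptions agree. When they do so is not understood in general \cite{Cug11}.

Leuzzi \cite{Leuzzi08} examined the question in the harmonic oscillator/spherical spin (HOSS) model \cite{LN01}, whose parallel Monte Carlo (PMC) dynamics closes on two moments. He reached two conclusions. The definitions agree if the relaxation is slower than $1/\log t$, that is, if the Vogel-Fulcher exponent $\gamma$ exceeds one. The Kovacs effect, instead, requires an effective field as well. A model with two state variables is, however, a weak test, since two effective parameters always suffice to describe it.

In this paper we keep the dynamics and give up solvability. The moment hierarchy no longer closes, so a single temperature has to account for infinitely many independent observables. We prove that it does, with an error of optimal order, under time dependent thermal protocols (Theorem 1). We then replace the comparison with $1/\log t$ by a necessary and sufficient integral test (Theorem 2). Finally, we bound and compute the Kovacs hump, and show that it is compatible with a unique effective temperature to the same order as plain aging (Theorem 3).

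We first specify the Hamiltonians and recall the temperatures to be compared. We then turn to the dynamics.

\section{Landscape and entropy of the slow modes}

The slow modes are $x\in\mathbb R^N$, with a smooth Hamiltonian $\Hc$ and Hessian $\Hc''$. We write $\pi_T\propto e^{-\Hc/T}$ for the Gibbs measure and $\av{\cdot}_T$ for its averages. Plain brackets refer to the actual distribution $\rho$, and $D(\rho|\pi)=\av{\log(\rho/\pi)}$ is the relative entropy. We fix a window $I=[T_-,T_+]$, with $T_->0$, and assume that there are $\kappa,\lambda>0$, independent of $N$, such that
\begin{gather}
\|\Hc''\|\le\kappa,\qquad |\nabla\nabla^2\Hc|\le\kappa\sqrt N,
\label{f:A}\\
D(\rho|\pi_T)\le\frac1{2\lambda}\Big\langle\Big|\nabla\log\frac{\rho}{\pi_T}\Big|^2\Big\rangle
\quad\forall\rho,\ \forall T\in I .
\label{f:B}
\end{gather}
The logarithmic Sobolev inequality (\ref{f:B}) expresses that the statics is simple, as in all PMC models. It holds with $\lambda=\kappa_0/T$ if $\Hc''\ge\kappa_0>0$. It is inherited by product measures and survives bounded perturbations of each factor \cite{BGL}. Our class thus contains:
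\begin{itemize}
\item uniformly convex anharmonic lattices, ordered or disordered, with finite range interactions and bounded second and third derivatives;
\item uncoupled oscillators in a multi-well potential which is a uniformly convex function plus a bounded one, with the same derivative bounds;
\item the HOSS model at any bath temperature $T>J^2/K$, which includes the parameters used in Ref.~\cite{Leuzzi08}.
\end{itemize}
To check the last case, set $y_i=Jx_i+L$, $q=|y|^2/N$ and $w=(q+T^2/4)^{1/2}$. Integrating out the spins gives $\Hc=\sum_i(Kx_i^2/2-Hx_i)+NU(q)$, with $U'=-1/(2w+T)$ \cite{LN01}. The Hessian is $K+J^2(2U'+4U''yy^{\sf T}/N)$, and $0\le4qU''\le-2U'\le1/T$. Its spectrum therefore lies in $[K-J^2/T,K]$. Its trace, $NK+J^2(2NU'+4qU'')$, has a gradient of order $\sqrt N$.

Below, $c$ and $B$ denote small and large positive constants, independent of $N$ and of time, which may change from line to line. We write $X\lesssim Y$ for $X\le BY$, and $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$.

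Equation (\ref{f:B}) implies the Poincar\'e and transport inequalities \cite{BGL,OV}
\begin{equation}
{\rm Var}_TF\le\frac{\av{|\nabla F|^2}_T}{\lambda},\quad
W_2^2(\rho,\pi_T)\le\frac{2D(\rho|\pi_T)}{\lambda},
\label{f:PT}
\end{equation}
where $W_2$ is the quadratic Wasserstein distance. It follows that, for $T\in I$,
\begin{equation}
\bar a\equiv\frac{\av{|\nabla\Hc|^2}_T}N\asymp1,\qquad
c_v\equiv\frac{{\rm Var}_T\Hc}{NT^2}\asymp1 .
\label{f:cv}
\end{equation}
The upper bounds come from $N\bar a=T\av{\nabla^2\Hc}_T$ and Eq.~(\ref{f:PT}). The lower bounds come from the Cauchy-Schwarz inequality applied to
\begin{align*}
NT&=\av{(x-\av x_T)\cdot\nabla\Hc}_T,\\
NT\bar a&={\rm Cov}_T(\Hc,|\nabla\Hc|^2-T\nabla^2\Hc).
\end{align*}
Indeed, by Eqs.~(\ref{f:A}) and (\ref{f:PT}), both $\sum_i{\rm Var}_Tx_i$ and the variance of $|\nabla\Hc|^2-T\nabla^2\Hc$ are $\lesssim N$.

We call an extensive observable $O$ {\em regular} if $\|O''\|\lesssim1$ and $\av{|\nabla O|^2}_T\lesssim N$ on $I$. Examples are $\Hc$, $\sum_ix_i$ and $\sum_ix_i^2$. Its equilibrium curve $o(T)=\av O_T/N$ satisfies $|o'|\lesssim1$, again by Eq.~(\ref{f:PT}).

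As in the HOSS model, the configurational entropy $s_c(e)$ is, up to a constant, the equilibrium entropy per slow mode at energy density $e$.

\section{Two-temperature thermodynamics}

\subsection{The temperatures to be compared}

For a nonequilibrium state $\rho$ we put
\begin{equation}
e=\frac{\av\Hc}N,\quad a=\frac{\av{|\nabla\Hc|^2}}N,\quad b=\frac{\av{\nabla^2\Hc}}N .
\end{equation}
From now on $T$ is the temperature of the bath.

{\em Entropic temperature.} This is $\Te=1/s_c'(e)$. Equivalently, $\pi_{\Te}$ has the same energy as $\rho$.

{\em Gibbs-like temperature.} The state is Gibbs-like at $\Te$, with no effective field, if $D(\rho|\pi_{\Te})/N$ is small.

{\em Transition rate temperature.} The energy change in a proposed PMC move has a law $p$ with $p(E)/p(-E)=e^{E/\Theta}$, where $\Theta=a/b$ \cite{Ritort04}.

{\em Fictive temperature.} For each regular $O$ with monotone $o$, this is the solution $T_O$ of $o(T_O)=\av O/N$.

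{\em Fluctuation-dissipation ratio (FDR).} For smooth functions $f,g$ with $|f'|,|g'|\le1$, let
\begin{align}
C(t,\tw)&=\frac1N\sum_i{\rm Cov}\big[f(x_i(t)),g(x_i(\tw))\big],\\
G(t,\tw)&=\frac1N\sum_i\frac{\delta\av{f(x_i(t))}}{\delta h_i(\tw)},
\end{align}
where the field $h_i$ adds $-h_ig(x_i)$ to $\Hc$. Then $T^{\rm FDR}=\partial_{\tw}C/G$.

These are local functions, whereas Ref.~\cite{Leuzzi08} uses the collective variables $\sum_ix_i$ and $\sum_ix_i^2$. The two choices coincide for odd observables when the model and its preparation are even in each $x_i$. Some restriction on the observables is unavoidable. At $T=0$, for instance, a field conjugate to $\Hc$ changes no Metropolis decision, so the response of the energy vanishes.

\subsection{Previous results}

The agreement between these temperatures was obtained by explicit solution for harmonic oscillators \cite{BPR,N00} and for the HOSS model \cite{LN01}. Garriga and Ritort studied the zeroth law for harmonic oscillators \cite{GR01}. They also showed that arbitrarily soft modes, which Eq.~(\ref{f:B}) excludes, fail to share the common temperature \cite{GR05}. Ritort \cite{Ritort04} introduced uncoupled anharmonic oscillators and identified $\Theta$ with $\Te$ within a scenario of partial equilibration on the energy shell, supported by a geometric argument and by simulations. Theorem 1 proves this scenario for our class.

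In probability theory PMC is known as the random walk Metropolis algorithm. For uncoupled variables, Jourdain, Leli\`evre and Miasojedow derived its large $N$ limit \cite{JLM1} and proved, by an entropy method, convergence to equilibrium at the bath temperature \cite{JLM2}. Our concern is the long regime before that equilibrium is reached.

The Kovacs hump of the HOSS model was computed in Ref.~\cite{ALN}. For small temperature jumps there is a general linear response theory \cite{PB}.

\section{Parallel Monte Carlo approach}

\subsection{Model description}

In one move all the $x_i$ are shifted by independent Gaussian amounts of variance $\Delta^2/N$. The move is accepted with probability $W(E)=\min(1,e^{-E/T})$, where $E$ is the total energy change. There are $N$ moves per unit time. Both $T\ge0$ and $\Delta$ may depend on time, and $\Delta$ may depend on the macroscopic state, as it does in fragile versions of the model.

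As in Refs.~\cite{BPR,LN01,Ritort04}, the limit $N\to\infty$ is taken first and intensive quantities are replaced by their averages. In $E$, the term linear in the shift is Gaussian. By Eq.~(\ref{f:A}), the remainder is $\Delta^2b/2+O(N^{-1/2})$. Hence $p$ is Gaussian, with mean $\Delta^2b/2$ and variance $\Delta^2a$:
\begin{equation}
p(E)=\frac{e^{-\Gamma}}{4\Theta\sqrt{\pi\Gamma}}
\exp\Big[\frac E{2\Theta}-\frac{E^2}{16\Gamma\Theta^2}\Big],
\label{f:p}
\end{equation}
where $\Gamma=\Delta^2b^2/8a$.

Gaussian integration by parts gives a mean displacement per move $-m\nabla\Hc/N$, with mobility $m=-\Delta^2\int W'p$. The covariance of the displacement is $\Delta^2A/N$ times the identity, with $A=\int Wp$, apart from a rank one term carrying a fraction $O(1/N)$ of the noise. In terms of the material time $\xi=\int_0^tm\,dt'$ \cite{Nara}, we obtain
\begin{equation}
\partial_\xi\rho=\nabla\cdot(\rho\nabla\Hc+\theta\nabla\rho),\qquad
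\theta=\frac{\Delta^2A}{2m}.
\label{f:FP}
\end{equation}
The equation is nonlinear, because $\theta$ and $m$ depend on $\rho$.

For the HOSS model Eq.~(\ref{f:FP}) reproduces the equations of motion of Ref.~\cite{LN01}. For $\Hc=\sum_iV(x_i)$, with bounded $V''$ and $V'''$, constant $\Delta$ and $T>0$, and independent, identically distributed initial data with $\av{V'^4}<\infty$, it is a rigorous limit (Theorem 1 of Ref.~\cite{JLM1}). In general we take it as the definition of the large $N$ dynamics. All our theorems concern its solutions, taken to be smooth, positive and decaying fast enough to integrate by parts.

The small parameter of the problem is $\eta=1-\theta/\Theta$. Denoting $d/d\xi$ by a dot, Eq.~(\ref{f:FP}) gives
\begin{equation}
\dot e=-a+\theta b=-a\eta .
\label{f:e}
\end{equation}
Thus $\eta=0$ yields an energy conserving diffusion, of the type used for microcanonical ensembles in Ref.~\cite{CRS}.

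To evaluate $\eta$, put $z=2\Theta/T-1$ and
\[
Q(z)=\int_0^\infty dy\,e^{-y-y^2/(4\Gamma z^2)} .
\]
For $z>0$, splitting the integrals at $E=0$ gives $A=2\Theta p(0)[Q(1)+Q(z)/z]$ and $m=2\Theta p(0)\Delta^2Q(z)/(zT)$. Therefore
\[
\eta=\frac z{1+z}\,\frac{Q(z)-Q(1)}{Q(z)} .
\]
Let $0\le T\le3\Theta/2$, that is, $1/3\le z\le\infty$. Then $Q(z)=1+O(1/\Gamma)$, and the mean value theorem in the variable $z^{-2}$ gives $Q(z)-Q(1)=(1-z^{-2})[1+O(1/\Gamma)]/2\Gamma$. Uniformly in this range,
\begin{align}
\eta&=\frac r\Gamma\,[1+O(1/\Gamma)],\qquad r=\frac{\Theta-T}{2\Theta-T},
\label{f:eta}\\
m&=\frac{4(1-r)}b\sqrt{\frac\Gamma\pi}\,e^{-\Gamma}\,[1+O(1/\Gamma)] .
\label{f:m}
\end{align}
These have the same form as the HOSS expansions \cite{LN01}, and $\Gamma$ is essentially the logarithm of the relaxation time. We work in the glassy regime $\Gamma\ge\Gamma_0$, with $\Gamma_0$ a sufficiently large constant.

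\subsection{Effective temperatures in the general model}

We measure the distance from the family of Gibbs states by $j\ge0$, where
\begin{equation}
j^2=\min_\beta\frac1N\av{|\nabla\log\rho+\beta\nabla\Hc|^2}.
\label{f:j}
\end{equation}
Since $\av{\nabla\log\rho\cdot\nabla\Hc}=-Nb$, the minimum is attained exactly at $\beta=1/\Theta$. With $\varphi=\log\rho+\Hc/\Theta$ we thus have
\begin{equation}
\av{|\nabla\varphi|^2}=Nj^2,\qquad\av{\nabla\varphi\cdot\nabla\Hc}=0 .
\label{f:orth}
\end{equation}
All discrepancies will be controlled by
\begin{equation}
\epsilon=j+|\eta| .
\end{equation}
For the FDR we also need the normalized response $R=G(t,\tw)/m(\tw)$ and the variance $\sigma_f^2=N^{-1}\sum_i{\rm Var}f(x_i(t))$.

\medskip\noindent
{\bf Theorem 1.} {\em Consider any history along which $\Theta,\Te\in I$, $T\le3\Theta/2$ and $\Gamma\ge\Gamma_0$. There is $\omega>0$, depending only on $\kappa,\lambda$ and $I$, such that
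\begin{equation}
j(\xi)\lesssim j(0)e^{-\omega\xi}+\int_0^\xi d\xi'\,e^{-\omega(\xi-\xi')}\frac{|\Theta-T|}{\Gamma}.
\label{f:main}
\end{equation}
Moreover, whenever $j\le1$:

(a) $|\Theta-\Te|\lesssim j$ and $D(\rho|\pi_{\Te})\lesssim Nj^2$.

(b) $|\av O/N-o(\Te)|\lesssim j$ for every regular $O$. In particular, $|T_O-\Te|\lesssim j$ if $T_O\in I$ and $|o'|\ge c$.

(c) For all $f,g$ and all $t\ge\tw$,
\begin{equation}
|T^{\rm FDR}(t,\tw)-\Te(\tw)|\lesssim\Big(1+\frac{\sigma_f}{|R|}\Big)\epsilon(\tw).
\end{equation}

(d) There are $f=g$ such that, at $t=\tw$, $R\ge1/2$, $\sigma_f\le1$ and $|T^{\rm FDR}-\Theta|\ge c|\Theta-T|/\Gamma$.}

\medskip\noindent
{\em Proof.} Let $k=D(\rho|\pi_{\Te})/N$. The function $\log(\pi_{\Te}/\pi_\Theta)$ is affine in $\Hc$, so it has the same average under $\rho$ and $\pi_{\Te}$. With Eq.~(\ref{f:B}), this gives
\begin{equation}
Nk+D(\pi_{\Te}|\pi_\Theta)=D(\rho|\pi_\Theta)\le\frac{Nj^2}{2\lambda}.
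\label{f:pyth}
\end{equation}
By Eq.~(\ref{f:cv}), $D(\pi_{\Te}|\pi_\Theta)\ge cN(\Te-\Theta)^2$. This proves (a), for any value of $j$.

Equations (\ref{f:PT}) and (\ref{f:pyth}) give $W_2(\rho,\pi_\Theta)\le\sqrt Nj/\lambda$. Expanding $O$ along an optimal coupling, we get $|\av O-\av O_\Theta|\lesssim\sqrt NW_2+W_2^2$. Then (b) follows from (a) and $|o'|\lesssim1$. The same coupling gives $|\sqrt a-\sqrt{\bar a(\Theta)}|\le\kappa j/\lambda$, so that
\begin{equation}
a\asymp b\asymp1\quad\mbox{for small }j.
\label{f:ab}
\end{equation}
The upper bound $a=\Theta b\le\kappa T_+$ holds for any $j$.

We turn to Eq.~(\ref{f:main}). We rewrite the dynamics as
\[
\partial_\xi\rho=\nabla\cdot[\rho(\theta\nabla\varphi+\eta\nabla\Hc)] .
\]
Using Eq.~(\ref{f:orth}), the entropy $s=-\av{\log\rho}/N$ obeys $\dot s=\theta j^2+\dot e/\Theta$. Since $k=s_c(e)-s$ up to a constant, (a) and Eq.~(\ref{f:e}) yield
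\begin{equation}
\dot k=-\theta j^2+\Big(\frac1\Te-\frac1\Theta\Big)\dot e\le-\theta j^2+B|\eta|j .
\label{f:k}
\end{equation}

Because Eq.~(\ref{f:j}) is a minimum, $\Theta$ can be held fixed when differentiating $Nj^2$. The term $\theta\nabla\varphi$ is $(1-\eta)$ times the Langevin flow at temperature $\Theta$. By the Bakry-\'Emery identity \cite{BGL}, it contributes
\[
-2\theta\av{{\rm tr}(\varphi'')^2}-2(1-\eta)\av{\nabla\varphi\cdot\Hc''\nabla\varphi}.
\]
The term $\eta\nabla\Hc$ changes $\varphi$ at the rate $\eta(\nabla^2\Hc-|\nabla\Hc|^2/\Theta+\nabla\Hc\cdot\nabla\varphi)$. It also changes the weight $\rho$, which gives $-2\eta\av{\nabla\Hc\cdot\varphi''\nabla\varphi}$. The two pieces containing $\varphi''\nabla\Hc$ cancel. Altogether,
\begin{align}
N\frac{dj^2}{d\xi}={}&-2\theta\av{{\rm tr}(\varphi'')^2}-2(1-2\eta)\av{\nabla\varphi\cdot\Hc''\nabla\varphi}
\nonumber\\
&+2\eta\Big\langle\nabla\varphi\cdot\Big(\nabla\nabla^2\Hc-\frac2\Theta\Hc''\nabla\Hc\Big)\Big\rangle .
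\label{f:fisher}
\end{align}
For large $\Gamma_0$ we have $|\eta|\le1/2$. Hence $\theta\ge T_-/2$ and, by Eq.~(\ref{f:A}), $dj^2/d\xi\le4\kappa j^2+B|\eta|j$.

The possible growth of $j^2$ due to nonconvexity is offset by the decay of $k$, a standard device in entropy methods. Set $Y^2=j^2+(8\kappa+2)k/T_-$. Then $Y\asymp j$ by Eq.~(\ref{f:pyth}), and $dY^2/d\xi\le-j^2+B|\eta|j$ by Eq.~(\ref{f:k}). Thus, for some $\omega>0$,
\begin{equation}
\dot Y\le-\omega Y+B|\eta| .
\label{f:Y}
\end{equation}
Integration and Eq.~(\ref{f:eta}) give Eq.~(\ref{f:main}).

For (c) we follow the idea of Cugliandolo, Dean and Kurchan \cite{CDK}, who bounded violations of the fluctuation-dissipation theorem by the probability current. Here the reference temperature is $\theta$ instead of $T$. Let $u_i(x)$ be the conditional mean of $f(x_i(t))-\av{f(x_i(t))}$, given $x(\tw)=x$. It solves $\partial_{\xi_{\rm w}}u_i=-{\cal L}u_i$, with ${\cal L}=\theta\nabla^2-\nabla\Hc\cdot\nabla$.

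A field on one site adds the drift $mh_ig'(x_i)$ and leaves $a$ and $b$ unchanged for $N\to\infty$. Therefore $R=N^{-1}\sum_i\av{g'(x_i)\partial_iu_i}$, while $C=N^{-1}\sum_i\av{u_ig(x_i)}$. Differentiating $C$ and integrating by parts,
\begin{align*}
\partial_{\xi_{\rm w}}C&=2\theta R+\frac1N\sum_i\av{u_i{\cal L}g(x_i)}\\
&=\theta R-\frac1N\sum_i\av{u_ig'(x_i)(\theta\partial_i\varphi+\eta\partial_i\Hc)} .
\end{align*}
Now $T^{\rm FDR}=\partial_{\xi_{\rm w}}C/R$ and $\sum_i\av{u_i^2}\le N\sigma_f^2$. The Cauchy-Schwarz inequality and Eq.~(\ref{f:orth}) give
\begin{equation}
|T^{\rm FDR}-\theta|\le\frac{\sigma_f}{|R|}\sqrt{\theta^2j^2+a\eta^2}.
\label{f:fdr}
\end{equation}
Since $|\theta-\Te|\lesssim\epsilon$, (c) follows.

For (d), take $f=g=\sin(qx)/q$ or $f=g=\cos(qx)/q$. At equal times one of these has $R\ge1/2$, and both have $\sigma_f\le1/q$. By Eq.~(\ref{f:fdr}), $T^{\rm FDR}\to\theta$ as $q\to\infty$. Finally, $|\theta-\Theta|=\Theta|\eta|\asymp|\Theta-T|/\Gamma$. $\square$

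\medskip
Part (b) contains a zeroth law. Any macroscopic subsystem moved in the same update has the energy it would have at $\Te$, up to $O(j)$ per mode. A finite fraction of harmonic oscillators thus acts as a thermometer for the anharmonic ones.

The method also reaches the zero temperature aging of strong glasses, where $\Te$ leaves every window $I$. Let $\Hc''\ge\kappa_0>0$, $\min\Hc=0$, $T=0$, and let $\Delta$ be constant. Then $a\asymp\Theta\asymp1/\Gamma\asymp e$ and $\eta=1-Q(1)>0$. At late times $\dot e\asymp-e^2$, so $e\asymp1/\xi\asymp1/\log t$ by Eq.~(\ref{f:m}). Equation (\ref{f:fisher}) gives $dj/d\xi\le-\kappa_0j/2+B\sqrt e$, hence $j\lesssim\sqrt e$. Using $\lambda=\kappa_0/\Theta$, we find $D(\rho|\pi_\Theta)/N\lesssim1/\log^2t$ from any initial state with finite $e$ and $j$.

\subsection{How slow the relaxation must be}

We now keep $T$ constant and put $\delta=\Te-T$. The effective temperature carries information only if the spread $\epsilon$ is much smaller than $\delta$.

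We assume that $\Te(t)$ remains in a closed interval inside the interior of $I$. We call a preparation {\em nearly Gibbsian} if $\Theta(0)\in I$, $\delta(0)>0$ and $j(0)\le c_0\delta(0)$, for a small constant $c_0$. Every quench from equilibrium in this interval qualifies, since it has $j(0)=0$. Let $\xi_\infty$ be the total material time elapsed as $t\to\infty$.

\medskip\noindent
{\bf Theorem 2.} {\em For a nearly Gibbsian preparation and any rule for $\Delta$ with $\Gamma\ge\Gamma_0$, $\Te$ decreases to a limit $T_\infty\ge T$, and the following hold.

(a) At all times
\begin{equation}
\frac\epsilon\delta\lesssim\frac{j(0)}{\delta(0)}e^{-\omega\xi/2}+\frac1\Gamma
+\int_0^\xi d\xi'\,\frac{e^{-\omega(\xi-\xi')/2}}{\Gamma(\xi')} .
\label{f:rel}
\end{equation}

(b) If $T_\infty=T$, then $\xi_\infty=\infty$. If $T_\infty>T$ and $\Gamma$ is nondecreasing in time, then $\xi_\infty=\infty$ if and only if
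\begin{equation}
\int_1^\infty[e(t)-e(\infty)]\,\frac{dt}t=\infty .
\label{f:crit}
\end{equation}

(c) Let $\Gamma$ be a continuous decreasing function of $\Te$, diverging at a Kauzmann temperature $T_K$ inside $I$, with $\int_{T_K}e^\Gamma d\Te=\infty$. If $T>T_K$, then $\limsup\epsilon/\delta\lesssim1/\Gamma(T)$. If $T=T_K$, then $\epsilon/\delta\to0$. If $T<T_K$, then $\epsilon/\delta\to0$ for all nearly Gibbsian preparations if and only if Eq.~(\ref{f:crit}) holds, or equivalently $\int_{T_K}\Gamma\,d\Te=\infty$.}

\medskip\noindent
{\em Proof.} Consider the times up to which $\Theta\in I$ and $y\equiv Y/\delta\le c_1$, with $c_1$ small. By Theorem 1(a), $\Theta$ is then in the interior of $I$ and $\delta/2\le\Theta-T\le3\delta/2$. Equations (\ref{f:cv}), (\ref{f:e}), (\ref{f:eta}) and (\ref{f:ab}) give
\begin{equation}
\eta\asymp\frac\delta\Gamma,\qquad-\dot\delta=\frac{a\eta}{c_v}\asymp\frac\delta\Gamma .
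\label{f:delta}
\end{equation}
With Eq.~(\ref{f:Y}) and $\Gamma_0$ large, we obtain $\dot y\le-\omega y/2+B/\Gamma$. For small $c_0$, $y$ can thus never reach $c_1$, and these estimates hold at all times. Integration gives (a).

From Eq.~(\ref{f:delta}),
\begin{equation}
\xi_\infty\asymp\int_{T_\infty}^{\Te(0)}\frac{\Gamma\,d\Te}{\Te-T},
\label{f:xi}
\end{equation}
which diverges if $T_\infty=T$. If $T_\infty>T$, we regard $t$ and $\Gamma$ as functions of $w=\Te-T_\infty$, and let constants depend on $T_\infty-T$. Equations (\ref{f:m}) and (\ref{f:delta}) give $t(w)\asymp\int_w^{w(0)}\sqrt\Gamma e^\Gamma dw'$. By monotonicity, for small $w$,
\[
we^{\Gamma(2w)}\lesssim t(w)\lesssim e^{2\Gamma(w)} .
\]
Since $\log w$ is integrable, $\int_0\Gamma\,dw$ and $\int_0\log t\,dw$ diverge together. Exchanging the order of integration, $\int_{t\ge1}\log t\,dw=\int_1^\infty w\,dt/t$. As $w\asymp e-e(\infty)$, (b) follows.

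In case (c), $dt\asymp\sqrt\Gamma e^\Gamma|d\Te|/\delta$ shows that $T_\infty=\max(T,T_K)$. Parts (a) and (b) then give every claim except necessity. For that, let $T<T_K$ and $\int_{T_K}\Gamma\,d\Te<\infty$.

Choose a vector $n$ with $|n|^2=N$, and let $\rho(0)$ be $\pi_{T_1}$ translated by $\ell n$, with $\ell>0$ small. By Eq.~(\ref{f:A}), $j(0)\lesssim\ell$ and $|\Theta(0)-T_1|\lesssim\ell$. Since $\av{\nabla\Hc}_{T_1}=0$, the translation changes $e$ by at most $\kappa\ell^2/2$. For any small $w_0>0$ we can therefore choose $T_1$ so that $\Te(0)=T_K+w_0$, with $|T_1-\Te(0)|\lesssim\ell^2$. This preparation is nearly Gibbsian when $\ell$ is small compared with $T_K-T$.

The regular observable $O=n\cdot x$ starts from $\av O/N=o(T_1)+\ell$. It evolves at a rate $|n\cdot\av{\nabla\Hc}|/N\le\sqrt a$. Hence, at all times,
\[
\av O/N-o(\Te)\ge\ell-B(\ell^2+w_0+\xi_\infty).
\]
By Eq.~(\ref{f:xi}), $\xi_\infty\to0$ as $w_0\to0$. Taking first $\ell$ and then $w_0$ small, the right-hand side exceeds $\ell/2$. Theorem 1(b) gives $j\ge c\ell$ forever. $\square$

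\medskip
Consider the Vogel-Fulcher law $\Gamma\propto(\Te-T_K)^{-\gamma}$. For $T\ge T_K$ every $\gamma>0$ is allowed. For $T<T_K$ the condition is $\gamma\ge1$, which includes the ordinary law $\gamma=1$. The relaxation may even be faster than $1/\log t$. The choice $\Gamma\asymp1/[w\log(1/w)]$ gives $w\asymp1/(\log t\,\log\log t)$, which passes the test (\ref{f:crit}).

The threshold $\gamma>1$ of Ref.~\cite{Leuzzi08} arises there from comparing a correction of order $1/\Gamma$, in the collective FDR, with the distance from the Kauzmann point. For the temperatures of Theorem 1 it reappears only below $T_K$, and only if one makes the stronger demand $\epsilon=o(\Te-T_K)$. Indeed, $\epsilon\ge|\eta|\ge cw^\gamma$ makes $\gamma>1$ necessary. If $\gamma>1$, then $d\log\Gamma/d\xi\lesssim w^{\gamma-1}\to0$, and Eq.~(\ref{f:rel}) gives $\epsilon\lesssim w^\gamma$ at late times.

\subsection{Effective temperature and the Kovacs effect}

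Let $\Hc$ be independent of $T$, and let $O$ be regular with $o'\ge c$. Fix $0\le\Tl<\Tf<T_{\rm i}$, with $\Tf$ and $T_{\rm i}$ in the interior of $I$. The jumps need not be small. The system starts from equilibrium at $T_{\rm i}$ and ages at $\Tl$ until $\av O/N$ first equals $o(\Tf)$. The bath is then switched to $\Tf$, and we call this instant $\xi=0$. We take $\Gamma=\Gamma_*\hat\Gamma(\Te)$, with $\hat\Gamma$ continuous and positive on $I$, $\hat\Gamma(\Tf)=1$, and $\Gamma_*$ large. The hump is
\[
{\cal K}(\xi)=\av O/N-o(\Tf).
\]

Its height will be expressed through equilibrium quantities at $\Tf$. Let $\pi=\pi_{\Tf}$, let $(\cdot,\cdot)$ be the scalar product of $L^2(\pi)$, and put $h=\Hc-\av\Hc_{\Tf}$ and ${\cal A}=-\Tf\nabla^2+\nabla\Hc\cdot\nabla$. Define
\begin{equation}
\tau_O=\frac{(O,{\cal A}^{-1}h)}{(O,h)},\qquad
v=\frac{\bar a}{c_v}\,\frac{\Tf-\Tl}{2\Tf-\Tl}.
\end{equation}
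Here $\tau_O$ is the integrated correlation time of $O$ with the energy, in material time.

\medskip\noindent
{\bf Theorem 3.} {\em (a) Uniformly in $N$, $\epsilon\lesssim1/\Gamma_*$ throughout the protocol. For $\xi>0$,
\begin{equation}
|{\cal K}|\lesssim\frac1{\Gamma_*},\quad
\epsilon\lesssim\frac{e^{-\omega\xi}}{\Gamma_*}+\frac1{\Gamma_*^2},\quad
|\dot T_{\rm e}|\lesssim\frac1{\Gamma_*^2}.
\label{f:kov}
\end{equation}

(b) For Eq.~(\ref{f:FP}) at any fixed $N$,
\begin{equation}
\lim_{\xi\to\infty}\lim_{\Gamma_*\to\infty}\Gamma_*{\cal K}(\xi)=v\,o'(\Tf)\,(\tau_\Hc-\tau_O).
\label{f:hump}
\end{equation}

(c) For $N=1$, the height (\ref{f:hump}) vanishes for all $O$ if and only if the potential is harmonic. Otherwise humps of both signs occur.}

\medskip
At fixed $N$, Eq.~(\ref{f:FP}) describes the PMC dynamics of infinitely many copies of a unit with $N$ coordinates. The case $N=1$ is that of uncoupled oscillators.

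\medskip\noindent
{\em Proof.} Before the switch, Theorem 2(a) gives $\epsilon\lesssim1/\Gamma_*$, and $-\dot T_{\rm e}\asymp1/\Gamma_*$. By Theorem 1(b), the switch occurs after a material time of order $\Gamma_*$, when $|\Te-\Tf|\lesssim1/\Gamma_*$.

After the switch put $\delta=\Te-\Tf$. As long as $|\delta|$ and $Y$ are small, $\dot\delta=-\alpha(\Theta-\Tf)/\Gamma$ with $\alpha\asymp1$. Since $|\Theta-\Te|\lesssim Y$,
\[
\frac{d|\delta|}{d\xi}\le\frac{-c|\delta|+BY}\Gamma,\qquad
\dot Y\le-\omega Y+B\frac{|\delta|+Y}\Gamma .
\]
For large $\Gamma$, the combination $Z=|\delta|+cY/2B$ is therefore nonincreasing. It starts at order $1/\Gamma_*$ at most. The second inequality and Theorem 1(b) then give (a).

For (b) we first pass to the limit $\Gamma_*\to\infty$. By (a), $\Theta-\Tf$ and $\theta-\Tf$ are $O((1+|\xi|)/\Gamma_*)$. With $\phi=\sqrt{\rho/\pi}$, Eq.~(\ref{f:orth}) gives
\[
4\|\nabla\phi\|^2=Nj^2+Na\,(1/\Theta-1/\Tf)^2 .
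\]
Also, $\|\phi-1\|^2\le2{\rm Var}_{\Tf}\phi$, because $\phi\ge0$ and $\|\phi\|=1$. By the Poincar\'e inequality, $2\Gamma_*(\phi-1)$ is thus $O(1+|\xi|)$ in the Sobolev space $H^1(\pi)$. Along a subsequence it has a weak limit $\chi(\xi)$, locally in $\xi$, and $\Gamma_*(\theta-\Tf)$ has a weak limit $\vartheta(\xi)$.

Inequality (\ref{f:B}) implies Gaussian tails for $\pi$ and, through the entropy inequality, $\int|x|^2u^2d\pi\lesssim\|u\|_{H^1}^2$ at fixed $N$ \cite{BGL}. For a regular $F$ the term $(\phi-1)^2$ in $\rho/\pi-1$ is therefore negligible, and
\[
\Gamma_*(\av F-\av F_{\Tf})\to(F,\chi).
\]
The convergence is locally uniform in $\xi$, since $d\av F/d\xi=-\av{\nabla F\cdot(\theta\nabla\varphi+\eta\nabla\Hc)}=O(1/\Gamma_*)$. In particular, $(1,\chi)=0$ and $(O,\chi(0))=0$.

For smooth $F$ of compact support, $d\av F/d\xi=-\av{{\cal A}F}+(\theta-\Tf)\av{\nabla^2F}$, and $\av{\nabla^2F}_{\Tf}=(F,{\cal A}h)/\Tf^2$. The limit thus solves, in the weak sense,
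\[
\dot\chi=-{\cal A}(\chi-\vartheta h/\Tf^2).
\]
As $\chi$ is locally bounded in $H^1(\pi)$ and $\dot\chi$ in its dual, $\chi$ is continuous in $L^2(\pi)$ and may itself be used as a test function.

Write $\chi=\psi+\mu h/\Tf^2$, with $(h,\psi)=0$. Equations (\ref{f:e}) and (\ref{f:eta}) give $\dot\mu=-v$ for $\xi<0$ and $\dot\mu=0$ for $\xi>0$. Hence, for a scalar function $\zeta(\xi)$,
\begin{equation}
\dot\psi=-{\cal A}(\psi-\zeta h)+\frac{v\,h}{\Tf^2}\,{\bf 1}_{\xi<0}.
\label{f:psi}
\end{equation}

Without the source term, the constraint $(h,\psi)=0$ forces $(h,{\cal A}(\psi-\zeta h))=0$. By the Poincar\'e inequality,
\[
\frac12\frac{d\|\psi\|^2}{d\xi}=-(\psi-\zeta h,{\cal A}(\psi-\zeta h))\le-\lambda\Tf\|\psi\|^2 .
\]
Thus $\psi\to0$ as $\xi\to+\infty$. For $\xi<0$, Eq.~(\ref{f:psi}) has the stationary solution
\[
\psi_*=\frac v{\Tf^2}({\cal A}^{-1}h-\tau_\Hc h),
\]
which is orthogonal to $h$. The difference $\psi-\psi_*$ contracts exponentially in forward time and grows at most linearly as $\xi\to-\infty$. It must therefore vanish, and $\psi(0)=\psi_*$.

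The same contraction determines $\psi$ for $\xi>0$, and $(O,\chi(0))=0$ fixes $\mu$. The limit is thus independent of the subsequence. Since $\mu$ is constant for $\xi>0$,
\[
(O,\chi(\infty))=-(O,\psi_*)=\frac{v\,(O,h)}{\Tf^2}(\tau_\Hc-\tau_O).
\]
With $(O,h)=N\Tf^2o'(\Tf)$, this is Eq.~(\ref{f:hump}).

For (c), write $\Hc=V$. If $\psi_*\ne0$, choose a small smooth $F$ of compact support with $(F,\psi_*)\ne0$. Then $O=V\pm F$ give humps of opposite signs. If $\psi_*=0$, then $V'^2-\Tf V''=\nu h$, with $\nu=1/\tau_\Hc$. By differentiation,
\[
e^{-2V/\Tf}\,(V'^2-\nu h-\nu\Tf/2)
\]
is constant. It is also integrable on the line, so it is zero, and $V''=\nu/2$. Conversely, for a harmonic potential $h$ is an eigenfunction of ${\cal A}$, so $\psi_*=0$. $\square$

\medskip
The proof shows where the memory is stored. During aging each observable deviates from its Gibbs value at $\Te$ by an amount of order $1/\Gamma_*$. The switch nearly stops the cooling, and the hump rises as this deviation disappears. After a material time of order $\log\Gamma_*$ the state is Gibbsian up to $O(\Gamma_*^{-2})$. The hump itself, when Eq.~(\ref{f:hump}) is nonzero, persists for a material time at least of order $\Gamma_*$. Its slow descent is described by $\Te$ alone.

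The HOSS model has a further source of memory \cite{ALN}. Its Hamiltonian depends on $T$ through the fast spins, so the switch makes $j$ jump, however large $\Gamma$ is. Our estimates after the switch use only that $Z$ is small. For a small jump they still give $\epsilon\lesssim Z(0^+)(e^{-\omega\xi}+1/\min\Gamma)$. The effective field found in Refs.~\cite{ALN,Leuzzi08} is thus needed during a transient, after which it is smaller than $Z(0^+)$ by a factor of order $1/\Gamma$.

\section{Conclusions}

A unique effective temperature in PMC glasses does not depend on harmonicity or on a closed set of moments. It arises because mixing at fixed energy takes a material time of order one, while cooling takes a material time of order $\Gamma$. The spread among the definitions is then of order $|\Te-T|/\Gamma$. Below $T_K$ the material clock may stop before mixing is complete, and the test (\ref{f:crit}) decides whether it does. For a temperature independent Hamiltonian, the Kovacs hump is of the same order as the spread already present in plain aging.

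These results concern the large $N$ equation (\ref{f:FP}) and landscapes obeying Eqs.~(\ref{f:A}) and (\ref{f:B}). They do not cover soft modes, static phase transitions, or the FDR of collective observables coupled to the energy. Nor do they cover the inherent structure temperature, which differs from the others already in the HOSS model \cite{Leuzzi08}.

\end{document}
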